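\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newenvironment{numtheorem}[1]{\par\medskip\noindent{\bf #1.}\em}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sh}[1]{_{\langle #1\rangle}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\lk}{lk}

\title{Necessary and sufficient conditions on $h$-vectors\\ of simplicial balls in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the necessary conditions of Grisales G\'omez, Murai and Novik on $h$-vectors of simplicial balls to all degrees, and add a family of inequalities that excludes new vectors in every dimension at least $7$. As a consequence, we characterize the final segments $(h_{\lfloor d/2\rfloor-2},\dots,h_{d-1})$ of the $h$-vectors of $(d-1)$-balls. In the opposite direction, we realize every vector that satisfies three families of Billera--Lee inequalities with a margin depending only on $d$. This determines the $f$-vectors of simplicial balls of every dimension up to lower-order terms.
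\end{abstract}

\section{Introduction}

The $g$-theorem describes the face numbers of simplicial spheres completely \cite{BL1,St80,Ad,APP,KX,PP}. No such description is known for balls. Billera and Lee \cite{BL2} derived inequalities from the boundaries of iterated cones over a ball, and conjectured that there are no other restrictions. This is true up to dimension $4$ \cite{LS,Ko}. Kolins \cite{Ko} disproved it in all higher dimensions and gave a set of sufficient conditions.

Recently, Grisales G\'omez, Murai and Novik \cite{GMN} found a further necessary condition, which relates $h_1,h_2,h_3$ to the $g$-vector of the boundary. It completes the characterization in dimensions $5$ and $6$. They asked \cite[Question 4.4]{GMN} whether lowering $h_1,\dots,h_{\lfloor d/2\rfloor-2}$ always turns the $h$-vector of a $(d-1)$-ball into $(1,0,\dots,0)$ or into a vector satisfying Kolins' conditions. They also report that ChatGPT produced an argument that appears to answer this affirmatively. We have not seen that argument.

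We improve both the necessary and the sufficient conditions. Throughout, $d\ge6$, $r=\lfloor d/2\rfloor$ and $r'=\lfloor(d-1)/2\rfloor$. For an integer vector $h=(1,h_1,\dots,h_{d-1},0)$ and $t\le r$, put
\[
b_t=h_{d-t},\qquad G_t=h_t-b_t,\qquad c_t=b_t-b_{t-1},\qquad H_t=G_t+c_t,
\]
with $b_{-1}=0$. The numbers $G_t$ and $c_t$ determine $h$, and $G_r=0$ if $d$ is even. Let $N(n,t)=\binom{n+t-1}{t}$ be the number of monomials of degree $t$ in $n$ variables. We write $a\sh j$ for the Macaulay shadow of $a$ (see Section~\ref{sec:M}), and $\varphi_j^i$ for the $i$-th iterate of $\varphi_j(a)=a-a\sh j$.

\begin{numtheorem}{Theorem \ref{thm:main}}
If $h$ is the $h$-vector of a simplicial $(d-1)$-ball, then there are integers $a(t,j)$, $0\le j\le t\le r$, with $a(t,t)=h_t$, that satisfy the following conditions. Here $x(t,j)=a(t,j)-a(t,j-1)$ and $a(t,-1)=0$.
\begin{enumerate}
\item For each $t$, the sequence $(x(t,j))_{0\le j\le t}$ is an $M$-sequence or zero.
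\item For each $t$, the sequence $(a(t,j)-b_j)_{0\le j\le t}$ is an $M$-sequence or zero.
\item $x(t+1,j)\le x(t,j)$ for $0\le j\le t<r$.
\item For $1\le j\le t<r$,
\[
h_j-a(t,j)+\Bigl(a(t+1,j+1)-\sum_{i=0}^{b_1-1}\varphi_j^i\bigl(a(t,j)\bigr)\Bigr)\sh{j+1}\le N(G_1,j).
\]
\end{enumerate}
\end{numtheorem}

The main theorem of \cite{GMN} comes from row $t=2$ of this array. An affirmative answer to Question 4.4 comes from row $t=r-1$; we claim no priority for that consequence. Condition (4) is of a different kind. For every $d\ge 8$ it excludes a vector that satisfies the Billera--Lee conditions, the conditions of \cite{GMN}, and the conclusion of Question 4.4 (Proposition~\ref{prop:example}).

We also deduce an exact description of the possible segments $(h_{r-2},\dots,h_{d-1})$ for every $d$ (Theorem~\ref{thm:tail}). For $d\in\{6,7\}$ this is the characterization in \cite{GMN}. For $7$- and $8$-balls it leaves only the least value of $h_1$ undetermined.

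Our second main result concerns the whole $h$-vector. For $a\ge0$, let $\rho_t(a)$ be the largest $n\ge0$ with $N(n,t)\le a$. If all $G_t$ and $H_t$ are nonnegative, put $\gamma_t=\rho_t(G_t)$ and $\eta_t=\rho_t(H_t)$ for $1\le t\le r$, and $\gamma_{r+1}=\eta_{r+1}=0$. Let $\gap(h)$ be the least of the numbers
\[
\gamma_t-\gamma_{t+1}\quad(1\le t\le r'),\qquad \eta_t-\eta_{t+1}\quad(1\le t\le r),\qquad \eta_t-\gamma_t\quad(1\le t\le r).
\]

\begin{numtheorem}{Theorem \ref{thm:gap}}
If $h$ is the $h$-vector of a simplicial $(d-1)$-ball, then $\gap(h)\ge0$. Conversely, if $\gap(h)\ge4d$, then $h$ is the $h$-vector of a simplicial $(d-1)$-ball.
\end{numtheorem}

The first statement is immediate from \cite{BL2}; the converse is the new part. Kolins' construction, even when followed by stacking, requires $h_2\le\dots\le h_{r-1}$, whereas ours does not. It follows that the Billera--Lee conjecture, although false, holds asymptotically in every dimension.

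\begin{numtheorem}{Corollary \ref{cor:asymptotic}}
There is a constant $C_d$ with the following property. If $h$ satisfies the Billera--Lee conditions and $f$ is the corresponding $f$-vector, then some simplicial $(d-1)$-ball $\Delta$ satisfies
\[
|f_{i-1}(\Delta)-f_{i-1}|\le C_d\,f_{i-1}^{\,1-1/\min\{i,r\}}\qquad(1\le i\le d).
\]
\end{numtheorem}

We do not obtain an exact characterization of the whole $h$-vector in dimension $7$ or higher.

The proof of Theorem~\ref{thm:main} starts from a variant of \cite[Lemma 3.2]{GMN}. In place of generic initial ideals, it uses Green's theorem and colon ideals of products of distinct generic linear forms. Such iterated colons also appear in Caviglia's treatment of Green's theorem \cite{Ca}. The proof of Theorem~\ref{thm:gap} adds vertices one at a time. It builds on the balls of Billera--Lee \cite{BL1} and Kalai \cite{Ka}, on Kolins' idea of deleting a ball from a sphere, and on the idea of sewing \cite{Sh}.

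Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:nec} proves the necessary conditions and their consequences. Section~\ref{sec:suff} contains the construction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}

A \emph{simplicial ball} or \emph{sphere} is a simplicial complex homeomorphic to a ball or a sphere. The $f$- and $h$-vectors of a $(d-1)$-dimensional complex are related by
\[
f_{i-1}=\sum_{j=0}^i\binom{d-j}{i-j}h_j .
\]
We write $v*X$ for the cone over $X$; it has the same $h$-numbers as $X$. The vectors $e_0,\dots,e_d$ are the standard unit vectors.

We use three standard formulas, all of which appear in \cite{Ko}. For a $(d-1)$-ball $X$,
\begin{equation}\label{eq:DS}
h_i(\partial X)-h_{i-1}(\partial X)=h_i(X)-h_{d-i}(X).
\end{equation}
If a $(d-2)$-sphere $\Sigma$ is the union of two balls $E$ and $L$ that meet in their common boundary, then
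\begin{equation}\label{eq:compl}
h_i(L)=h_i(\Sigma)-h_{d-1-i}(E).
\end{equation}
Gluing two $(d-1)$-balls $X$ and $Y$ along one boundary facet of each gives a ball with $h$-vector
\begin{equation}\label{eq:glue}
h(X)+h(Y)-e_0+e_1.
\end{equation}
When $Y$ is a simplex this is called \emph{stacking}, and it adds $e_1$.

All balls in Section~\ref{sec:suff} are PL. The closed complement of a full-dimensional PL ball in a PL sphere is a PL ball. So is the union of two PL balls that meet in a full-dimensional PL ball of their boundaries \cite[Chapter 3]{RS}.

\subsection{$M$-sequences}\label{sec:M}

If $a=\binom{a_j}{j}+\dots+\binom{a_i}{i}$ with $a_j>\dots>a_i\ge i\ge1$, put
\[
a\sh j=\binom{a_j-1}{j-1}+\dots+\binom{a_i-1}{i-1}.
\]
Put $a\sh j=0$ for $a\le0$. Both $a\sh j$ and $\varphi_j(a)$ are nondecreasing in $a$. A nonnegative integer sequence $(u_j)$ is an \emph{$M$-sequence} if $u_0=1$ and $(u_{j+1})\sh{j+1}\le u_j$ for all $j$. By Macaulay's theorem, these are the initial segments of Hilbert functions of nonzero standard graded algebras.

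We set $N(n,0)=1$ and $N(n,-1)=0$, and often use the identity
\[
N(n,t)-N(n-1,t)=N(n,t-1)\qquad(n\ge1).
\]

\begin{theorem}[Green \cite{Gr}]\label{thm:green}
Let $R$ be a standard graded $\R$-algebra, $\ell$ a generic linear form, and $j\ge1$. Then $\dim(R/\ell R)_j\le\varphi_j(\dim R_j)$. Equivalently, $\ell\colon R_{j-1}\to R_j$ has rank at least $(\dim R_j)\sh j$.
\end{theorem}

\subsection{The Stanley--Reisner ring}

Let $\R[X]=S/I_X$ be the Stanley--Reisner ring of $X$. Balls, spheres and cones over spheres are Cohen--Macaulay. If $X$ is such a complex of dimension $d-1$, then a sequence $\Theta$ of $d$ generic linear forms is regular on $\R[X]$, and $\dim(\R[X]/(\Theta))_i=h_i(X)$; see \cite{St96}.

\begin{theorem}[Algebraic $g$-theorem \cite{Ad,APP,KX,PP}]\label{thm:g}
If $X$ is a simplicial sphere of dimension $k-1$, and $\theta_1,\dots,\theta_k,\ell$ are generic, then multiplication by $\ell$ on $\R[X]/(\theta_1,\dots,\theta_k)$ is injective from degree $i-1$ to degree $i$ for $i\le\lceil k/2\rceil$.
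\end{theorem}

\subsection{Known conditions on the $h$-vectors of simplicial balls}

Set $h_i=0$ for $i>d$.

\begin{theorem}[Billera--Lee \cite{BL2}, with the $g$-theorem for spheres]
If $h$ is the $h$-vector of a simplicial $(d-1)$-ball, then
\[
G^{[k]}=(h_i-h_{d+k-i})_{0\le i\le\lfloor(d+k-1)/2\rfloor}
\]
is an $M$-sequence for $0\le k\le d+1$.
\end{theorem}

These are the \emph{Billera--Lee conditions}. For $k=0,1,d+1$ they say that $(G_t)$, $(H_t)$ and $h$ are $M$-sequences. They also give $c_t\ge0$ for $1\le t\le r$, since $c_t$ is the last entry of $G^{[d-2t+1]}$.

\begin{theorem}[Kolins {\cite[Theorems 14 and 17]{Ko}}]\label{thm:kolins}
A nonnegative integer vector $h=(1,h_1,\dots,h_{d-1},0)$ is the $h$-vector of a simplicial $(d-1)$-ball if it satisfies \emph{Kolins' conditions}:
\begin{enumerate}[label=(K\arabic*)]
\item $(1,h_1-h_0,\dots,h_{r-1}-h_{r-2},\max\{h_r-h_{r-1},0\})$ is an $M$-sequence;
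\item $(G_0,\dots,G_{r'})$ is an $M$-sequence;
\item $b_1\le\dots\le b_r$.
\end{enumerate}
\end{theorem}

\subsection{Squeezed balls}

Let $\lambda$ be a sequence of $k+n$ distinct vertices, and let $0\le2j\le k$. Every subset of $\lambda$ splits into maximal runs of consecutive terms. Its \emph{initial run} is the run containing the first term of $\lambda$, and is empty if that term is absent. Let $\Gamma^k_j(\lambda)$ be the complex generated by the $k$-subsets whose initial run has at least $k-2j$ elements and whose other runs have even length. Clearly $\Gamma^k_i(\lambda)\subseteq\Gamma^k_j(\lambda)$ for $i\le j$. We let $\Gamma^k_{-1}(\lambda)$, and any cone over it, be void.

This complex is the squeezed ball of all monomials of degree at most $j$ in $n$ variables. Listing its facets by degree, and compatibly with the componentwise order, gives a shelling in which the size of each restriction face is the degree. Taking initial segments of this shelling gives the following.

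\begin{theorem}[\cite{BL1,Ka}]\label{thm:squeezed}
The complex $\Gamma^k_j(\lambda)$ is a PL $(k-1)$-ball with $h_i=N(n,i)$ for $i\le j$ and $h_i=0$ for $i>j$. For $1\le i\le j$ and $0\le m\le N(n,i)$, it contains a PL $(k-1)$-ball with $h$-vector $(N(n,0),\dots,N(n,i-1),m,0,\dots,0)$.
\end{theorem}

\section{New necessary conditions}\label{sec:nec}

Let $\Delta$ be a simplicial $(d-1)$-ball with $h$-vector $h$. Let $\Sigma=\Delta\cup(u*\partial\Delta)$, where $u$ is a new vertex, and let $S$ be the polynomial ring on the vertices of the sphere $\Sigma$.

Choose linear forms $\theta_1,\dots,\theta_d,\ell_1,\ell_2,\dots$ in $S$ whose coefficients are algebraically independent over $\mathbb Q$. Each of them is then generic for every quotient defined by the others. Moreover, permuting the $\ell_i$ does not change the dimensions considered below. Put $A=\R[\Delta]/(\Theta)$, and let $J$ be the image of $I_{\partial\Delta}$ in $A$.

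The next lemma is a variant of \cite[Lemma 3.2]{GMN}, and an instance of the relative Lefschetz property in \cite{Ad}.

\begin{lemma}\label{lem:J}
We have $\dim J_t=b_t$ for $t\le r$, and each $\ell_i\colon J_t\to J_{t+1}$ is injective for $t<r$.
\end{lemma}

\begin{proof}
The module $\Omega=I_{\partial\Delta}/I_\Delta$ is the kernel of $\R[\Sigma]\to\R[u*\partial\Delta]$. Since $\Theta$ is regular on $\R[u*\partial\Delta]$, the quotient $\Omega/\Theta\Omega$ embeds in $\R[\Sigma]/(\Theta)$. By \eqref{eq:DS}, its dimension in degree $t\le r$ is
\[
h_t(\Sigma)-h_t(\partial\Delta)=h_t+h_{t-1}(\partial\Delta)-h_t(\partial\Delta)=b_t .
\]
By Theorem~\ref{thm:g}, $\ell_i$ is injective on it in degrees below $r$.

Now apply Theorem~\ref{thm:g} to $\partial\Delta$, with $\theta_d$ as the extra form. It shows that $A/J=\R[\partial\Delta]/(\Theta)$ has dimension $G_t$ in degree $t\le r$. Hence $\dim J_t=b_t$, and the surjection $\Omega/\Theta\Omega\to J$ is an isomorphism in these degrees.
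\end{proof}

\begin{theorem}\label{thm:main}
Put $A^k=A/(0:\ell_1\cdots\ell_k)$, with $A^0=A$. The integers $a(t,j)=\dim A^{t-j}_j$ satisfy $a(t,t)=h_t$ and conditions (1)--(4) of the introduction.
\end{theorem}

\begin{proof}
Clearly $a(t,t)=h_t$. Since $A^{k+1}=A^k/(0:\ell_{k+1})$, the dimension of $A^{k+1}_{j-1}$ is the rank of $\ell_{k+1}\colon A^k_{j-1}\to A^k_j$. Therefore
\begin{equation}\label{eq:x}
x(t,j)=\dim\bigl(A^{t-j}/(\ell_m)\bigr)_j\qquad\text{for every }m>t-j .
\end{equation}
As $A^{k+1}$ is a quotient of $A^k$, this proves (3).

By Lemma~\ref{lem:J}, for $j\le t\le r$ we have
\begin{equation}\label{eq:disjoint}
J_j\cap(0:\ell_1\cdots\ell_{t-j})=0 .
\end{equation}
It follows that $a(t,j)-b_j=\dim(A^{t-j}/JA^{t-j})_j$.

Let $j<t$ and $k=t-j-1$, and let $K$ be either $(\ell_{k+2})$ or $J$. Multiplication by $\ell_{k+1}$ from $(A^k/KA^k)_j$ to $(A^k/KA^k)_{j+1}$ factors through $(A^{k+1}/KA^{k+1})_j$. Theorem~\ref{thm:green} therefore gives
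\[
\bigl(\dim(A^k/KA^k)_{j+1}\bigr)\sh{j+1}\le\dim(A^{k+1}/KA^{k+1})_j .
\]
For $K=(\ell_{k+2})$ this proves (1), by \eqref{eq:x}. For $K=J$ it proves (2). In both cases the first entry of the sequence is $0$ or $1$.

To prove (4), let $R=A^{t-j}$ and $W=J_1$. Then $\dim R_j=a(t,j)$, $\dim R_{j+1}=a(t+1,j+1)$ and $\dim W=b_1$. Since $WA\subseteq J$, equation \eqref{eq:disjoint} shows that the kernel of $A_j\to R_j$ injects into $(A/WA)_j$. The algebra $A/WA$ is generated by $G_1$ linear forms, so
\begin{equation}\label{eq:section}
h_j-a(t,j)+\dim(R/WR)_j=\dim(A/WA)_j\le N(G_1,j).
\end{equation}

Let $Q^i$ be the quotient of $R$ by $i$ further generic linear forms, chosen so that $Q^{i+1}$ is a quotient of $Q^i$. Theorem~\ref{thm:green} gives $\dim Q^i_j\le\varphi_j^i(a(t,j))$. Also $\dim Q^{i+1}_{j+1}\ge\dim Q^i_{j+1}-\dim Q^i_j$. Generic forms minimize the dimension of the quotient, and hence
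\[
\dim(R/WR)_{j+1}\ge\dim Q^{b_1}_{j+1}\ge a(t+1,j+1)-\sum_{i=0}^{b_1-1}\varphi_j^i(a(t,j)).
\]
Apply Macaulay's inequality to $R/WR$ and substitute the result in \eqref{eq:section}. This gives (4).
\end{proof}

We next recover the earlier conditions. Summing (3) gives $a(t,j)\le a(j,j)=h_j$. In particular $h_{t+1}-h_t\le x(t+1,t+1)$, so (1) and (3) give
\begin{equation}\label{eq:next}
(h_{t+1}-h_t)\sh{t+1}\le x(t,t)\qquad(1\le t<r).
\end{equation}

\begin{corollary}\label{cor:rows}
Let $h$ be the $h$-vector of a simplicial $(d-1)$-ball.
\begin{enumerate}
\item For $1\le t<r$ we have $(h_{t+1}-h_t)\sh{t+1}\le h_t-b_{t-1}-(G_t)\sh t$.
\item \emph{(\cite[Theorem 4.1]{GMN})} If $h_2>0$, then for some $m\ge0$ both
\[
(1,h_1-m-1,h_2-h_1+m,\max\{h_3-h_2,0\})\quad\text{and}\quad(1,G_1-m,G_2,\dots,G_{r'})
\]
are $M$-sequences.
\item If $h_{r-1}>0$, then $h_1,\dots,h_{r-2}$ can be lowered so that Kolins' conditions hold. If $h_{r-1}=0$, then $h_i=0$ for all $i\ge r-1$.
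\end{enumerate}
\end{corollary}

\begin{proof}
Condition (2) of Theorem~\ref{thm:main} gives $a(t,t-1)\ge b_{t-1}+(G_t)\sh t$. Together with \eqref{eq:next}, this proves the first claim.

For the second claim, take $m=h_1-a(2,1)$. Use conditions (1) and (2) for $t=2$, inequality \eqref{eq:next}, and the fact that $(G_t)$ is an $M$-sequence.

For the third, suppose that $h_{r-1}>0$, and replace $h_j$ by $a(r-1,j)$ for $j\le r-2$. Condition (1) and \eqref{eq:next} give (K1). Condition (2) and the inequality $(G_r)\sh r\le G_{r-1}$ give (K2). Condition (K3) is unaffected. The last assertion holds because $h$ is an $M$-sequence.
\end{proof}

Condition (4) has not been used so far. It makes Theorem~\ref{thm:main} strictly stronger than the earlier conditions combined.

\begin{proposition}\label{prop:example}
Let $d\ge8$, and let
\[
h=(1,4,10,11,16,\dots,16,11,7,2,0),
\]
where $16$ occurs $d-7$ times. Then $h$ satisfies the Billera--Lee conditions and the conditions of \cite[Theorem 4.1]{GMN}, and $h-3e_2$ satisfies Kolins' conditions. However, $h$ is not the $h$-vector of a simplicial ball.
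\end{proposition}

\begin{proof}
Here $(G_t)=(1,2,3,0,\dots)$, so the conditions of \cite{GMN} hold with $m=0$. For $h-3e_2$, the sequences in (K1) and (K2) are $(1,3,3,4,5,0,\dots)$ and $(1,2,0,\dots)$. Both are $M$-sequences, and (K3) is clear.

Take a ball with $h$-vector $h-3e_2$ and glue to it a ball with $h$-vector $(1,2,3,0,\dots,0)$. By \eqref{eq:glue}, the result has $h$-vector $h+3e_1$, so this vector satisfies the Billera--Lee conditions. For $h$ it remains to check the first three entries of each $G^{[k]}$. They are $(1,2,3)$ for $k=0$, $(1,4,8)$ for $k=1$, and $(1,4,10)$ for $k\ge2$, and these are $M$-sequences.

Suppose that $h$ is the $h$-vector of a ball. Since $a(4,3)\le11$, we have $x(4,4)\ge5$. If $x(4,4)\ge6$, then (1) forces $(x(4,j))_j\ge(1,3,4,5,6)$ entrywise, although this sequence sums to $h_4=16$. So $x(4,4)=5$ and $a(4,3)=11$.

Next, $x(3,3)\ge x(4,3)\ge5\sh4=4$, so $a(3,2)\le7$. Condition (2) gives $a(3,2)\ge b_2=7$. Since $b_1=2$ and $\varphi_2(7)=3$, condition (4) with $t=3$ and $j=2$ reads
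\[
10-7+(11-7-3)\sh3\le N(2,2).
\]
This says $4\le3$, a contradiction.
\end{proof}

If the first few entries are ignored, Corollary~\ref{cor:rows} is sharp.

\begin{theorem}\label{thm:tail}
A nonnegative integer vector $(h_{r-2},\dots,h_{d-1})$ occurs in these positions of the $h$-vector of a simplicial $(d-1)$-ball if and only if one of the following holds:
\begin{enumerate}
\item $h_{r-1}=\dots=h_{d-1}=0$;
\item there are nonnegative integers $a_1,\dots,a_{r-2}$, with $a_{r-2}\le h_{r-2}$, such that the vector $(1,a_1,\dots,a_{r-2},h_{r-1},\dots,h_{d-1},0)$ satisfies Kolins' conditions.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Corollary~\ref{cor:rows}(3). For sufficiency, put $s=r-2$. By Theorem~\ref{thm:squeezed}, for every $m\ge0$ there is a $(d-1)$-ball $\Lambda_m$ with $h_s(\Lambda_m)=m$ and $h_i(\Lambda_m)=0$ for $i>s$. This settles case (1).

In case (2), start with the ball given by Theorem~\ref{thm:kolins}. If $s=1$, stack $h_1-a_1$ times. If $s\ge2$, glue on $\Lambda_{h_s-a_s}$ and apply \eqref{eq:glue}.
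\end{proof}

\section{New sufficient conditions; the asymptotic Billera--Lee conjecture}\label{sec:suff}

We first build a ball whose invariants are close to the prescribed ones, and then correct them. The construction uses two lemmas.

\begin{lemma}\label{lem:runs}
Let $\lambda=(\lambda',v)$, where $\lambda'$ has at least $k$ terms, and let $0\le 2j<k$. Then
\begin{enumerate}
\item $\Gamma^{k-1}_j(\lambda')\subseteq\partial\Gamma^k_j(\lambda')$;
\item $\Gamma^k_j(\lambda)\subseteq\partial\bigl(v*\Gamma^k_j(\lambda')\bigr)$;
\item $\Gamma^k_j(\lambda)$ and $v*\Gamma^{k-1}_j(\lambda')$ have no common facet.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding the first missing vertex to a facet of $\Gamma^{k-1}_j(\lambda')$ gives a facet of $\Gamma^k_j(\lambda')$. Adding any other vertex creates a non-initial run of odd length.

(2) Let $F$ be a facet of $\Gamma^k_j(\lambda)$. If $v\notin F$, then $F$ lies in the base of the cone. If $v\in F$, then the run of $v$ is not initial, because $\lambda$ has more than $k$ terms. So $F\setminus\{v\}$ has a non-initial run of odd length at the end of $\lambda'$. The only way to extend it to a facet of $\Gamma^k_j(\lambda')$ is to add the vertex just before that run. Hence $F\setminus\{v\}\in\partial\Gamma^k_j(\lambda')$.

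(3) In a facet of $v*\Gamma^{k-1}_j(\lambda')$, the run of $v$ is not initial and has odd length.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $\Delta$ be a $(d-1)$-ball and $w$ a new vertex. Let $E\subseteq\partial\Delta$ be either void or a $(d-2)$-ball with $h_i(E)=0$ for $i\ge r'$. Each of the following moves produces a $(d-1)$-ball. It replaces $E$ by $w*\partial E$ in the boundary, and increases $G_t$ by $h_{t-1}(E)$ for $1\le t\le r$.
\begin{enumerate}[label=(\Alph*)]
\item For $E$ not void, add $w*E$ to $\Delta$. This leaves each $c_t$ unchanged.
\item Let $D\subseteq\Delta$ be a $(d-1)$-ball with $E\subseteq\partial D$ and $h_i(D)=0$ for $i\ge r$. Let $L$ be generated by the facets of $\partial D$ that are not in $E$. Replace the facets of $D$ by those of $w*L$. This increases $c_t$ by $h_{t-1}(D)-h_{t-1}(E)+h_{t-2}(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move (A) glues two balls along a boundary ball and adds $h_{i-1}(E)$ to each $h_i$. Its stated effects follow, since $d-r>r'$.

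For (B), first perform (A) if $E$ is not void. The ball $D\cup(w*E)$ has the same boundary as $w*L$, and no interior face of $w*L$ belongs to $\Delta\cup(w*E)$. Exchanging these two balls therefore gives a ball with the stated boundary. Its $h$-vector is $h(\Delta)-h(D)+h(L)$. By \eqref{eq:DS} and \eqref{eq:compl}, the increase in $h_i$ is
\[
\sum_{j<i}h_j(D)-\sum_{j\ge d-i}h_j(D)-h_{d-1-i}(E).
\]
Let $t\le r$. For $i=t$ this equals $\sum_{j<t}h_j(D)$, because $d-t\ge r$ and $d-1-t\ge r'$. For $i=d-t$ it equals $\sum_{j<t}h_j(D)-h_{t-1}(E)$. The formulas for $G_t$ and $c_t$ follow.
\end{proof}

Given integers $k_1\ge\dots\ge k_r\ge0$, put $k_0=\infty$ and
\[
\omega_t(z)=\begin{cases}N(z,t-1)&\text{if }z\le k_{t-1},\\ N(z-1,t-1)&\text{if }z>k_{t-1}.\end{cases}
\]

\begin{proposition}\label{prop:build}
Suppose that $k_t=0$ for $t>r'$, and let $n_1\ge\dots\ge n_r$ be integers with $n_t\ge k_t$. There is a $(d-1)$-ball $\Delta$ with
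\[
G_t=N(k_t,t),\qquad c_t=\sum_{z=k_t+1}^{n_t}\omega_t(z)\qquad(1\le t\le r).
\]
Moreover, there are subcomplexes $E_z\subseteq\partial\Delta$, no two of which share a facet, and subcomplexes $D_z\subseteq\Delta$, no two of which share a facet, with the following properties for $t\ge2$.
\begin{enumerate}
\item If $1\le z\le k_t$ and $0\le m\le N(z,t-1)$, then $E_z$ contains a $(d-2)$-ball with $h$-vector $(N(z,0),\dots,N(z,t-2),m,0,\dots)$.
\item If $k_t<z\le n_t$ and $0\le m\le N(z-1,t-1)$, then $D_z$ contains a $(d-1)$-ball with $h$-vector $(N(z-1,0),\dots,N(z-1,t-2),m,0,\dots)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\le z\le n_1$, let $p=p(z)$ be the number of $t\ge1$ with $k_t\ge z$. Let $q=q(z)$ be the number of $t\ge 1$ with $n_t\ge z$. Both are nonincreasing in $z$, and we have $p\le q$, $p\le r'$ and $1\le q\le r$.

Start with a $(d-1)$-simplex and fix one of its vertices $o$. We add one vertex $w$ at each step $z=1,\dots,n_1$. Before step $z$ we shall have a sequence $\lambda=(\lambda',v)$ of $d+z-1$ vertices, beginning with $o$, such that
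\begin{equation}\label{eq:inv}
D:=v*\Gamma^{d-1}_{q-1}(\lambda')\subseteq\Delta,\qquad E:=v*\Gamma^{d-2}_{p-1}(\lambda')\subseteq\partial\Delta .
\end{equation}
This holds for $z=1$. It also remains true when $p$ or $q$ is decreased, so it suffices to restore it for the current $p$ and $q$ after each step. Since $d+1-2q\ge1$ and $d-2p\ge1$, every facet of $D$ and of $E$ contains $o$.

\emph{Case $p<q$.} Lemma~\ref{lem:runs}(1) gives $E\subseteq\partial D$, so we may apply move (B). Parts (2) and (3) of that lemma give $\Gamma^{d-1}_{q-1}(\lambda)\subseteq L$. Part (2) also gives $\Gamma^{d-2}_{p-1}(\lambda)\subseteq\partial E$. Thus \eqref{eq:inv} holds for the new sequence $(\lambda,w)$.

\emph{Case $p=q$.} Apply move (A). Let $\mu$ be obtained from $\lambda'$ by inserting $v$ immediately after $o$. Then $E=\Gamma^{d-1}_{p-1}(\mu)$. So $w*\Gamma^{d-1}_{p-1}(\mu)$ lies in the new ball. By Lemma~\ref{lem:runs}(1), $w*\Gamma^{d-2}_{p-1}(\mu)$ lies in its boundary. Thus \eqref{eq:inv} holds for the new sequence $(\mu,w)$.

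We now count. By Theorem~\ref{thm:squeezed}, $h_i(D)=N(z-1,i)$ for $i<q$ and $h_i(E)=N(z,i)$ for $i<p$; all other entries vanish. By Lemma~\ref{lem:moves}, step $z$ adds $N(z,t-1)$ to $G_t$ if $t\le p$, and nothing otherwise. To $c_t$ it adds nothing if $t\le p$ or $t>q$. For $p<t\le q$ it adds $N(z,t-1)$ if $t=p+1$, and $N(z-1,t-1)$ otherwise. This is $\omega_t(z)$. Summing over $z$ gives the stated values.

Finally, at step $z$ put $E_z=w*\lk_E(o)$ if $p>0$, and $D_z=w*\lk_D(o)$ if $p<q$. We have $\lk_E(o)\subseteq\partial E$ and $\lk_D(o)\subseteq L$, so $E_z$ lies in the new boundary and $D_z$ lies in the new ball. Their facets avoid $o$, so no later step removes them. Each of these facets has $w$ as its newest vertex, so it determines $z$. Since $E_z\cong E$ and $D_z\cong D$, properties (1) and (2) follow from Theorem~\ref{thm:squeezed}.
\end{proof}

\begin{theorem}\label{thm:gap}
Let $h=(1,h_1,\dots,h_{d-1},0)$ be an integer vector with all $G_t,H_t\ge0$. If $h$ satisfies the Billera--Lee conditions, and in particular if it is the $h$-vector of a ball, then $\gap(h)\ge0$. If $\gap(h)\ge4d$, then $h$ is the $h$-vector of a simplicial $(d-1)$-ball.
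\end{theorem}

\begin{proof}
The Billera--Lee conditions make $(G_t)$ and $(H_t)$ into $M$-sequences with $G_t\le H_t$. Since $N(n,t+1)\sh{t+1}=N(n,t)$, the first assertion follows.

Now assume that $\gap(h)\ge4d\ge8r$. We shall use the inequality
\begin{equation}\label{eq:two}
N(n+1,t-1)\le2N(n-2,t-1)\qquad(n\ge4t).
\end{equation}
It holds because the ratio of the two values of $N$ is $\prod_{i=n-2}^n\bigl(1+\frac{t-1}{i}\bigr)\le(5/4)^3<2$.

\emph{Choice of the $k_t$.} Put $k_t=0$ for $t>r'$. For $t=r',\dots,1$ in turn, put
\[
G_t^*=G_t-\sum_{s=t+1}^{r'}\bigl(N(k_s,t-1)+N(k_s-1,t-1)\bigr),\qquad k_t=\rho_t(G_t^*).
\]
We claim that $G_t^*\ge0$ and $\gamma_t-2r\le k_t\le\gamma_t$. By induction, $k_s\le\gamma_s\le\gamma_t-2r$ for $s>t$. So the subtracted sum is at most
\[
2rN(\gamma_t-2r,t-1)\le N(\gamma_t,t)-N(\gamma_t-2r,t).
\]
Hence $N(\gamma_t-2r,t)\le G_t^*\le G_t$, which proves the claim. In particular $k_t\ge k_{t+1}+2$ and $k_t\ge4t$ for $t\le r'$. The remainder $\alpha_t=G_t^*-N(k_t,t)$ satisfies $0\le\alpha_t<N(k_t+1,t-1)$.

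\emph{Choice of the $n_t$.} The functions $\omega_t$ are now fixed. Put $T_t(n)=\sum_{z=k_t+1}^n\omega_t(z)$. For $t=r,\dots,1$ in turn, put
\[
c_t^*=c_t-\sum_{s=t+1}^{r}\bigl(N(n_s-1,t-1)+N(n_s-2,t-1)\bigr),
\]
and let $n_t$ be the largest $n\ge k_t$ with $T_t(n)\le c_t^*$. We claim that $n_t$ exists and that $\eta_t-4r\le n_t\le\eta_t+1$.

Let $n=\eta_t-4r$. Then $n\ge\gamma_t+1$, and by induction $n\ge n_s$ for $s>t$. Therefore
\begin{align*}
T_t(n)&\le N(n,t)-N(k_t,t),\\
G_t&\le N(\gamma_t+1,t)\le N(k_t,t)+(2r+1)N(n,t-1),\\
c_t-c_t^*&\le(2r-2)N(n,t-1).
\end{align*}
Adding these inequalities gives
\[
T_t(n)+H_t-c_t^*\le N(n,t)+4rN(n,t-1)\le N(\eta_t,t)\le H_t .
\]
So $T_t(n)\le c_t^*$, which proves the lower bound. For the upper bound, note that
\[
N(n_t-1,t)-N(k_t,t)\le T_t(n_t)\le c_t\le H_t-N(k_t,t),
\]
and hence $n_t-1\le\eta_t$.

It follows that $n_t\ge k_t+2$ and $n_t\ge4t$ for all $t$, and that $n_t\ge n_{t+1}+2$ for $t<r$. The remainder $\beta_t=c_t^*-T_t(n_t)$ satisfies $0\le\beta_t<N(n_t+1,t-1)$. Note that $\alpha_1=\beta_1=0$.

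\emph{Correction.} Take the ball of Proposition~\ref{prop:build}. For $2\le t\le r'$, inequality \eqref{eq:two} lets us write $\alpha_t=m+m'$ with $0\le m,m'\le N(k_t-1,t-1)$. Choose the corresponding balls in $E_{k_t}$ and $E_{k_t-1}$, and apply move (A) to each. This adds $\alpha_t$ to the invariant $G_t$ of the ball. For $1\le j<t$ it adds $N(k_t,j-1)+N(k_t-1,j-1)$ to $G_j$.

Similarly, for $2\le t\le r$ write $\beta_t=m+m'$ with $0\le m,m'\le N(n_t-2,t-1)$. Choose the corresponding balls in $D_{n_t}$ and $D_{n_t-1}$, and apply move (B) to each, with $E$ void. This adds $\beta_t$ to $c_t$. For $1\le j<t$ it adds $N(n_t-1,j-1)+N(n_t-2,j-1)$ to $c_j$.

No $E_z$ or $D_z$ is used twice. Each move removes from $\partial\Delta$ or from $\Delta$ only the facets of its own ball, so the moves do not interfere with one another. By the definitions of $G_t^*$ and $c_t^*$, the final ball has the prescribed $G_t$ and $c_t$ for all $t$. Its $h$-vector is therefore $h$.
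\end{proof}

\begin{corollary}\label{cor:asymptotic}
If $h$ satisfies the Billera--Lee conditions and $f$ is the corresponding $f$-vector, then some simplicial $(d-1)$-ball $\Delta$ satisfies
\[
|f_{i-1}(\Delta)-f_{i-1}|\le C_d\,f_{i-1}^{\,1-1/\min\{i,r\}}\qquad(1\le i\le d),
\]
where $C_d$ depends only on $d$.
\end{corollary}

\begin{proof}
Let $h'$ be the vector determined by
\begin{align*}
G'_t&=N\bigl(\gamma_t+4d(r+1-t),t\bigr)&&(1\le t\le r'),\\
H'_t&=N\bigl(\eta_t+4d(r+2-t),t\bigr)&&(1\le t\le r).
\end{align*}
Since $\gap(h)\ge0$, we have $\gap(h')\ge4d$. So $h'$ is the $h$-vector of a ball $\Delta$.

We have $\gamma_t\le\eta_t$ and $\eta_t^t\le t!\,H_t\le t!\,h_t$. Hence both $|G'_t-G_t|$ and $|H'_t-H_t|$ are
\[
O_d\bigl((1+\eta_t)^{t-1}\bigr)=O_d\bigl((1+h_t)^{1-1/t}\bigr).
\]
The number $f_{i-1}$ is a fixed affine function of the $G_t$ and $H_t$ with $1\le t\le\min\{i,r\}$. For these $t$ we also have $f_{i-1}\ge1+h_t$. The estimate follows.
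\end{proof}

We have not tried to optimize the constant in Theorem~\ref{thm:gap}, and we do not claim that the conditions of Theorem~\ref{thm:main} are sufficient for $d\ge8$. Two problems remain.

\begin{question}
Can $4d$ in Theorem~\ref{thm:gap} be replaced by an absolute constant? For $d\in\{8,9\}$ and a vector $(h_2,\dots,h_{d-1})$ allowed by Theorem~\ref{thm:tail}, what is the least possible value of $h_1$?
\end{question}

\section*{AI use statement}
This paper was written by Claude, an AI model. Its proofs have not been refereed or checked by computer.

\end{document}
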